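# Bregman Divergences with Data Processing: Jordan Algebras or Constant Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which convex bodies carry a nonzero Bregman divergence that satisfies the data processing inequality, for generators that are real-analytic in the interior. There are exactly two families: the state spaces of Euclidean Jordan algebras, and the affine images of bodies of constant width. Except on ellipsoids, the divergence is unique up to scale. It is relative entropy on the first family and squared Euclidean distance on the second. In particular, on a state space that is not strictly convex, data processing alone forces both the Jordan-algebraic structure of quantum theory and relative entropy. No symmetry, spectrality or normalization on pure states is assumed. The second family gives a negative answer to a question of Harremoës, and it contains the known exception on the binary alphabet as its one-dimensional case.

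## I. Introduction

Kullback–Leibler (KL) divergence is a Bregman divergence, and it satisfies the data processing inequality. Jiao, Courtade, No, Venkat and Weissman showed that on a probability simplex these two properties almost determine it.

**Theorem 1 ([1]).** *On an alphabet of size at least three, a Bregman divergence that satisfies data processing is a nonnegative multiple of KL divergence. On the binary alphabet there are others, among them $(p-q)^2$.*

Both properties make sense on any convex body, regarded as the set of states of a system, with affine maps as channels. One can therefore ask them to determine the state space as well as the divergence. We address three questions.

**Question 1:** Which state spaces carry a Bregman divergence that satisfies data processing?

**Question 2:** When must such a divergence be relative entropy?

**Question 3:** What is the general form of the binary exception?

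This program is due to Harremoës [2]–[4]. He extended Theorem 1 to the state spaces of Euclidean Jordan algebras, which include classical probability and real, complex and quaternionic quantum theory. In [4] he asked whether any other convex body carries such a divergence. In [3] he asserted that among bodies of rank two only balls do.

The answer to his question is that other bodies do, and the assertion in [3] fails as stated. Squared Euclidean distance satisfies data processing on every body of constant width. This is easy to check. Our main result is that, for analytic generators, nothing else can occur.

Known characterizations of Jordan state spaces start from spectral decompositions together with filters or symmetries [5], [6]. Here the spectral decomposition has to be derived, and the bodies of constant width show that it can fail. Two ideas come from earlier work. Testing a divergence on retractions onto segments is Harremoës's method [2], [3]. Recognizing a Jordan algebra by power associativity goes back to [7].

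*Organization.* Section II gives the definitions. Section III states the classification and answers the three questions. Section IV concludes. The proofs are in the Appendices.

## II. Preliminaries: State Spaces, Divergences, and Data Processing

A *state space* is a compact convex set $K\subset\mathbb R^d$, $d\ge1$, with nonempty interior $U$. A *channel* is an affine map $\Phi:K\to K$. A *generator* is a continuous convex function $F:K\to\mathbb R$ that is real-analytic on $U$ and not affine. Its Bregman divergence is
$$D^F(x;y)=F(x)-F(y)-F'(y;x-y)\in[0,\infty],$$
where $F'(y;\cdot)$ is the one-sided directional derivative.

**Definition 1 (Data Processing).** $D^F$ satisfies *Data Processing* if $D^F(\Phi x;\Phi y)\le D^F(x;y)$ for all $x,y\in K$ and all channels $\Phi$.

### A. Jordan state spaces

We call $K$ a *Jordan state space* if it is affinely isomorphic to the set of positive elements of trace one in a Euclidean Jordan algebra [8]. Examples are simplices, sets of density matrices, and balls. The strictly convex ones are exactly the ellipsoids. *Relative entropy*, $\operatorname{tr}\rho(\log\rho-\log\sigma)$, is the Bregman divergence generated by $\operatorname{tr}\rho\log\rho$.

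### B. Bodies of constant width

Let $\|\cdot\|_K$ be the norm with unit ball $K-K$. We say that $K$ has *constant width* if $K-K$ is an ellipsoid, that is, if $\|\cdot\|_K$ is Euclidean. Examples are segments, balls, the Reuleaux triangle, and the smooth planar bodies with support function $1+\epsilon\cos3\theta$, $0<\epsilon<1/8$.

## III. Main Results

**Theorem 2.** *Let $F$ be a generator on $K$. If $D^F$ satisfies Data Processing, then at least one of the following holds.*

1. *$K$ is a Jordan state space and $D^F$ is a positive multiple of relative entropy.*
2. *$K$ has constant width and $D^F(x;y)$ is a positive multiple of $\|x-y\|_K^2$.*
3. *$K$ is an ellipsoid with center $o$, and $F$ is an affine function plus a function of $\|x-o\|_K$.*

*Conversely, the divergences in 1) and 2) satisfy Data Processing.*

### A. Question 1: Which state spaces carry such a divergence?

**Corollary 1.** *$K$ has a generator whose divergence satisfies Data Processing if and only if $K$ is a Jordan state space or has constant width.*

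The smooth examples in Section II-B have rank two in the sense of [3] and are not ellipses. They contradict the assertion quoted in the introduction.

### B. Question 2: When must the divergence be relative entropy?

Bodies of constant width are strictly convex, so we obtain the following.

**Corollary 2.** *Suppose that the boundary of $K$ contains a segment and that $D^F$ satisfies Data Processing. Then $K$ is a Jordan state space and $D^F$ is a multiple of relative entropy.*

For a simplex, the boundary contains a segment exactly when the alphabet has at least three letters. Corollary 2 thus has the same threshold as Theorem 1, but the state space is now part of the conclusion. For example, simplices are the only polytopes that qualify.

### C. Question 3: What is the general form of the binary exception?

A segment is at once a simplex and a body of constant width. KL divergence comes from the first description and $(p-q)^2$ from the second. The two families meet exactly in the ellipsoids.

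**Corollary 3.** *If $K$ is not an ellipsoid, a divergence $D^F$ that satisfies Data Processing is unique up to scale. On an ellipsoid it is never unique.*

### D. Review

The proof studies *diameters*, which are segments joining two perfectly distinguishable states. Data Processing forces $F$ to have the same profile $f$ on all of them (Appendix B). There are then three cases.

1. If $f$ is quadratic, then $K$ has constant width (Appendix C).
2. If $f$ is not quadratic and $K$ is strictly convex, then $K$ is an ellipsoid. Otherwise an extremal diameter produces a planar family of diameters (Appendix D), which imposes incompatible conditions on the eighth derivative of $f$ (Appendix E).
3. If $K$ is not strictly convex, an induction on dimension yields spectral decompositions and then a Jordan product (Appendix F).

## IV. Concluding Remarks

The uniqueness of KL divergence and its failure on the binary alphabet are instances of one dichotomy, between Jordan algebras and bodies of constant width. Two questions are left open. Our proof uses analyticity of the generator in an essential way, and we do not know whether Corollary 1 holds without it. We also do not determine which radial generators satisfy Data Processing on a ball; see [1] for the segment and [3] for partial results.

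## Appendix A: Proof of the Converse

If a channel has linear part $L$, then $L(K-K)\subset K-K$, so $\|Lw\|_K\le\|w\|_K$. This settles case 2).

Relative entropy of matrices is monotone under positive trace-preserving maps [9]. As noted in [4], this extends to special Jordan algebras. The extension allows any weighting of the trace on the simple summands, since relative entropy is homogeneous.

In a general Euclidean Jordan algebra, the unital subalgebras generated by $\rho,\sigma$ and by $\Phi\rho,\Phi\sigma$ are special, by the Shirshov–Cohn theorem [10]. The orthogonal projection onto the second subalgebra preserves the trace, and it is positive by self-duality. Composing $\Phi$ with it reduces case 1) to the special case.

## Appendix B: Diameters

From now on $D^F$ satisfies Data Processing. Let $g_z$ and $T_z$ be the second and third derivatives of $F$ at $z\in U$. If a channel has linear part $L$ and $z,\Phi z\in U$, then
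$$g_{\Phi z}(Lw,Lw)\le g_z(w,w).\tag{1}$$
The channels $z\mapsto(1-\epsilon)z+\epsilon k$, for $k\in K$, give
$$(1-\epsilon)^2g_{(1-\epsilon)z+\epsilon k}\le g_z,\qquad T_z(k-z,w,w)\le2g_z(w,w).\tag{2}$$

A *test* is an affine function $e$ with $e(K)=[0,1]$. We also write $e$ for its linear part. A *diameter* is a triple $(x,y,e)$ with $x,y\in K$, $e(x)=1$ and $e(y)=0$. We put $v=x-y$ and $z_t=y+tv$, and abbreviate $g_{z_t},T_{z_t}$ to $g_t,T_t$. The vectors $v$ that arise are the boundary points of $K-K$. A diameter is *interior* if it meets $U$.

**Lemma 1 (cf. [3]).** *Let $z\in U$, and let $e$ minimize $e(z)$ among tests. Then $z$ lies on a diameter with test $e$. We call this diameter* minimal at $z$.

*Proof.* Put $\lambda=e(z)$ and choose $x\in K$ with $e(x)=1$. Every test is nonnegative at $y=(z-\lambda x)/(1-\lambda)$, so $y\in K$. Also $e(y)=0$. ∎

**Lemma 2.** *There is a continuous function $f$ on $[0,1]$, analytic on $(0,1)$, with $f(0)=0$, $f(t)=f(1-t)$ and $f''>0$, such that for all tests $e$ and all $x,y\in K$,*
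$$g_z(w,w)\ge f''(e(z))\,e(w)^2,\tag{3}$$
$$tF(x)+(1-t)F(y)-F(tx+(1-t)y)\le-f(t).\tag{4}$$
*Equality holds in (4) on diameters. On an interior diameter there is a linear functional $a$ with*
$$g_t(v,\cdot)=f''(t)e,\qquad\nabla F(z_t)=a+f'(t)e.\tag{5}$$

*Proof.* Fix an interior diameter $(x_0,y_0,e_0)$, and let $f(t)=F(y_0+tv_0)-tF(x_0)-(1-t)F(y_0)$. Applying (1) to $z\mapsto y_0+e(z)v_0$ gives (3), and the choice $e=1-e_0$ gives the symmetry of $f$.

Applying (1) to $z\mapsto y+e_0(z)(x-y)$ bounds the second derivative of $F$ along any chord by $f''$. This gives (4), while (3) gives the reverse inequality on diameters. Boundary chords follow by continuity.

If $f''$ vanished somewhere, it would vanish everywhere by (2), and $F$ would be affine by (4). Finally, on an interior diameter the nonnegative form $g_t-f''(t)\,e\otimes e$ vanishes at $v$, which gives (5). ∎

Define
$$\mu=\frac{f'''}{f''},\qquad m(t,\tau)=\frac{f'(t)-f'(\tau)}{t-\tau},\qquad\ell(t,\tau)=\partial_t\log m(t,\tau).$$
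Differentiating (5) gives
$$T_t(v,v,\cdot)=\mu(t)\,g_t(v,\cdot).\tag{6}$$
By (2), $f''$ is bounded away from zero. For $t\le\frac12$, the body $K$ contains a ball of radius proportional to $t$ about $z_t$. So (2) also gives
$$|T_t(\xi,w,w')|\le C\,t^{-1}|\xi|\,|w|_t\,|w'|_t,\tag{7}$$
where $|\cdot|$ is a fixed norm and $|\cdot|_t$ is the norm of $g_t$.

Let $\mathcal M$ be the set of vectors $v$ of interior diameters.

**Lemma 3.** *$\mathcal M$ is open in $\partial(K-K)$. Each $v\in\mathcal M$ determines its diameter, and $y,e,a$ are locally Lipschitz in $v$.*

*Proof.* Take two diameters with midpoints $o,o'$, and put $\bar o=(o+o')/2$. Apply (4) with $t=\frac12$ to the pairs $(x,y')$ and $(x',y)$, and subtract the equalities for $(x,y)$ and $(x',y')$. This gives
$$F(o)+F(o')\le F\big(\bar o+\tfrac14(v-v')\big)+F\big(\bar o-\tfrac14(v-v')\big).$$
If $v=v'\in\mathcal M$, then $o=o'$, because $g>0$. Then (5) determines $e$ and $a$. Limits of diameters are diameters, so $\mathcal M$ is open and $o$ is continuous in $v$. Taylor expansion now gives, as $v'\to v$,
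$$|o-o'|_{1/2}\le(\tfrac12+o(1))\,|v-v'|_{1/2}.\tag{8}$$
The estimate is locally uniform, and (5) transfers it to $e$ and $a$. ∎

Call $f$ *steep* if $f'(0+)=-\infty$.

**Lemma 4.** *If $f$ is not steep, then $t\,g_t\to0$ as $t\to0$ on every interior diameter, and $K$ is strictly convex.*

*Proof.* Let $\psi=F'(y;\cdot)$. Mapping a diameter onto $[y,z]$ shows that $D^F(z;y)\le-f'(0+)$, so $\psi$ is finite on $K-y$. Fix $k\in U$ and put $y_\epsilon=y+\epsilon(k-y)$. Data Processing for the channels in (2) gives
$$\liminf_{\epsilon\to0}\nabla F(y_\epsilon)(z-y)\ge\psi(z-y),$$
and convexity gives the reverse bound for the upper limit. Hence $\psi$ is linear.

Given $w$, choose $c>0$ with $z_t\pm ctw\in U$ for $t\le\frac12$. By (2) with $\epsilon=\frac12$,
$$\tfrac14c^2t^2g_t(w,w)\le F(z_t+ctw)+F(z_t-ctw)-2F(z_t).$$
The right side is $o(t)$ because $\psi$ is linear. This proves the first claim.

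If $K$ is not strictly convex, it has a maximal proper face $\mathcal F$ of positive dimension. Take a test $e$ with zero set $\mathcal F$, a point $y$ in the relative interior of $\mathcal F$, and $x$ with $e(x)=1$. By maximality this diameter is interior. For $w\ne0$ parallel to $\mathcal F$, equality in (4) gives
$$g_t(w,w)=\text{const}/(1-t).\tag{9}$$
This contradicts the first claim for the reversed diameter. ∎

If $f$ is not quadratic, then $1,t,f',tf'$ are linearly independent. Indeed, a fractional linear function that is analytic on $(0,1)$ and odd about $\frac12$ is affine.

**Lemma 5.** *If $f$ is not quadratic, then $\mathcal M$ is an analytic hypersurface on which $y,e,a$ are analytic. Its tangent vectors correspond to the solutions of*
$$g_t(\delta y+t\,\delta v)=\delta a+f'(t)\,\delta e\qquad(0<t<1),\tag{10}$$
*and a solution with $\delta v=0$ is zero.*

*Proof.* The data $(y,v,a,e)$ solve the analytic equations $\nabla F(y+tv)=a+f'(t)e$, whose linearization is (10). Evaluate (10) on $v$, use (5), and separate the even and odd parts about $t=\frac12$. Since $f''$ is not constant, $e(\delta y)=e(\delta v)=0$.

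Suppose a nonzero solution has $\delta y+t_0\delta v=0$ with $t_0\in(0,1)$. Then $\delta v\ne0$ and $g_t\,\delta v=m(t,t_0)\,\delta e$. For $t_0\ne t_1$, the functions $m(\cdot,t_0)$ and $m(\cdot,t_1)$ are not proportional. By the symmetry of $g_t$, the corresponding vectors $\delta v$ are $g_t$-orthogonal. So there are only finitely many such $t_0$.

For any other $t_0$, the map sending a solution to $\delta y+t_0\delta v\in\ker e$ is injective. The solution space therefore has dimension at most $d-1$, and the nearby diameters lie in an analytic manifold of at most that dimension. By Lemma 3 and invariance of domain, the dimension is $d-1$ and the diameters fill an open subset. By Lemma 3 again, $v$ is an immersion on it. ∎

Wherever $y,e,a$ are differentiable, write, for $\delta v\in\ker e$,
$$\delta y=-R\,\delta v,\qquad\delta e=N\delta v,\qquad\delta a=-M\delta v.$$
Here $R$ is an operator and $N,M$ are bilinear forms on $\ker e$. The form $N$ is the Hessian of $\|\cdot\|_K$, so $N\ge0$. The eigenvalues of $R$ are the *focal values*, and $E_\tau$ denotes the eigenspace for $\tau$.

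Moving $v$ in a direction $n\in E_\tau$ moves $z_t$ with velocity $(t-\tau)n$. Hence $(v,t)\mapsto z_t$ is a local diffeomorphism exactly when $t$ is not a focal value. Reversing the diameter replaces $\tau$ by $1-\tau$.

**Lemma 6.** *The following holds at every point of $\mathcal M$ if $f$ is not quadratic, and almost everywhere if it is. The operator $R$ is diagonalizable, with spectrum in $[0,1]$. Its eigenspaces are orthogonal for $N$ and for every $g_t$. On $E_\tau$,*
$$g_t=m(t,\tau)N\quad\text{and}\quad N>0,\tag{11}$$
*unless $f$ is steep and $\tau\in\{0,1\}$. In that case $N=0$ on $E_\tau$, and $g_t$ is a fixed form divided by $|t-\tau|$.*

*Proof.* By (10), $g_t(t-R)=f'(t)N-M$. Hence $(t-R)^{\mathsf T}(f'(t)N-M)$ is symmetric for all $t$. Comparing coefficients shows that $N,M,R^{\mathsf T}N$ and $R^{\mathsf T}M$ are symmetric. When $f$ is quadratic this step also uses the symmetry of $R^{\mathsf T}N$. That is the identity $de\wedge dy=0$, which follows almost everywhere from $e(dy)=0$, since $e$ and $y$ are Lipschitz.

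So $R$ is self-adjoint for $N$, $M$ and $g_t$. By (8), $|\frac12-\tau|\le\frac12$. On $E_\tau$ we have $g_t=(f'(t)N-M)/(t-\tau)$. If $0<\tau<1$, boundedness at $t=\tau$ gives $M=f'(\tau)N$. For $\tau\in\{0,1\}$ and $f$ not steep, Lemma 4 gives the same relation. For steep $f$, positivity of $g_t$ as $t\to\tau$ forces $N=0$. ∎

In the next two lemmas $f$ is not quadratic. Let $S=\mu'-\mu^2/2$ be the Schwarzian derivative of $f'$. It is not identically zero.

**Lemma 7.** *Let $\tau\neq\tau'$ be focal values for which (11) holds.*

(a) *We have $\ell(s,\tau)\ne\ell(s,\tau')$ for $s\in(0,1)$. This also holds in the limit $s\to0$ if $\tau=0$ and $f''(0+)$ and $\ell(0+,0)$ are finite.*

(b) *Let $0<\tau,s<1$ and $h\in\operatorname{span}(1,t,f',tf')$. Suppose $(t-\tau)^2(t-s)^2$ divides $h$, and that $S(s)\ne0$ if $s=\tau$. Then $h=0$.*

*Proof.* Take $n\in E_\tau$ and apply (3) at $z_t+\epsilon n$ to the vector $v+\epsilon\kappa n$. The terms of order $\epsilon^2$ give $\frac12m_{tt}+2\kappa m_t+\kappa^2m\ge0$ for all $\kappa$. Thus $q=1/m(\cdot,\tau)$ is concave. It is analytic and not affine, so it is strictly concave.

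For (a), we may assume $s\ne\tau'$. We have
$$\frac{m(t,\tau')}{m(t,\tau)}=1+(f'(\tau)-f'(\tau'))\,\frac{q(t)-q(\tau')}{t-\tau'}.$$
The difference quotient of a strictly concave function has negative derivative at $t\ne\tau'$.

For (b), the function $h/(f'-f'(\tau))$ lies in $\operatorname{span}(1,t,q)$ and is divisible by $(t-\tau)(t-s)^2$. If $s\ne\tau$, strict concavity forces it to vanish. If $s=\tau$, use $q''(\tau)=-S(\tau)/(3f''(\tau))\neq0$. ∎

**Lemma 8.**

(a) *If the multiplicity of the focal value $0$ is not locally constant on $\mathcal M$, then $f'$ has a convergent Puiseux expansion at $0$.*

(b) *Suppose $\tau_0$ is a focal value at $v$ and no nearby diameter has a smaller one. If $w\in E_{\tau_0}$ and $n\in E_\tau$ with $0<\tau<1$, then $T_t(w,w,n)=0$ for all $t$.*

*Proof.* Along an analytic curve $v(\sigma)$, Rellich's theorem [11] gives analytic eigenvalues $\tau_i(\sigma)$ and analytic $g_{1/2}$-orthonormal eigenvectors $w_i(\sigma)$ of $R$.

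(a) On a suitable curve some $\tau_i\not\equiv0$ vanishes at $\sigma=0$. The function $f'(\tau_i(\sigma))=M(w_i,w_i)/N(w_i,w_i)$ is meromorphic in $\sigma$, which gives the expansion.

(b) By Lemma 6, $g_t(w_i,w_j)=\delta_{ij}\,\kappa(t,\tau_i)$ for a single function $\kappa$. On a curve with initial velocity $n\in E_\tau$, differentiation gives
$$(t-\tau)T_t(n,w_i,w_j)=\delta_{ij}\,\partial_\sigma\kappa(t,\tau_i(\sigma))-g_t(\dot w_i,w_j)-g_t(w_i,\dot w_j).\tag{12}$$
If $\tau_i(0)=\tau_0$, then $\tau_i$ has a local minimum at $0$. So the analytic function $\kappa(t,\tau_i(\sigma))$ is not injective near $0$, and its derivative there vanishes. Therefore
$$(t-\tau)T_t(n,w,w)=\text{const}\cdot\kappa(t,\tau_0)\qquad(w\in E_{\tau_0}).\tag{13}$$
Setting $t=\tau$ shows that the constant is zero. ∎

## Appendix C: Quadratic Profiles

**Proposition 1.** *If $f$ is quadratic, then case 2) of Theorem 2 holds.*

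*Proof.* Scale so that $f''=2$. By Lemma 4, $\mathcal M=\partial(K-K)$. By (5) and (11), for almost every $v$ the form $g_t=2\,e\otimes e+2N$ is the Hessian of the $C^{1,1}$ function $\|\cdot\|_K^2$ at $v$. Taking the supremum over tests in (3) gives $g_t(w,w)\ge2\|w\|_K^2$. Integration yields
$$\|v+w\|_K^2+\|v-w\|_K^2\ge2\|v\|_K^2+2\|w\|_K^2$$
for all $v,w$. Replacing $(v,w)$ by $(v+w,v-w)$ gives the reverse inequality, so the norm is Euclidean. Then $g$ is the constant Hessian of $\|\cdot\|_K^2$ on a dense set of diameters, and hence on all of $U$. ∎

## Appendix D: Strictly Convex State Spaces

**Proposition 2.** *If $K$ is strictly convex and $f$ is not quadratic, then case 3) of Theorem 2 holds.*

*Proof.* The case $d=1$ is contained in Lemma 2, so let $d\ge2$. Now $\mathcal M=\partial(K-K)$ is compact and connected. Let $\tau_0\le\frac12$ be the least focal value that occurs on it.

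If $\tau_0=\frac12$, then $R=\frac12$ everywhere, so all diameters have the same midpoint $o$. Thus $K$ is symmetric about $o$, and $g_o(v,v)=f''(\frac12)$ on $\partial(K-K)$. So $K$ is an ellipsoid, and (4) and (5) show that $F$ is radial up to an affine function.

Suppose instead that $\tau_0<\frac12$ is attained at $v_0$, with diameter $(x_0,y_0,e_0)$ and points $z_t$. Put $W=E_{\tau_0}$, and let $V$ be the sum of the other eigenspaces at $v_0$. The analytic map $y$ sends $\mathcal M$ onto $\partial K$, so by Sard's theorem $R$ is invertible on a dense set. In particular, Lemma 8(a) applies if $\tau_0=0$.

*Step 1: $e_0$ is the only test with $e(z_{\tau_0})\le\tau_0$.*

First suppose $N>0$ on all of $\mathcal M$. Then
$$h(\varepsilon)=\varepsilon(z_{\tau_0})-(1-\tau_0)\min_K\varepsilon-\tau_0\max_K\varepsilon$$
is analytic on nonzero linear functionals $\varepsilon$, and $h(e)=e(z_{\tau_0})-\tau_0$ for tests. It is convex because $R\ge\tau_0$ everywhere. It vanishes together with its gradient at $e_0$. So $h\ge0$, and its zeros form a convex cone. If a second test were a zero, $h$ would vanish on a planar sector, and hence on the whole plane. But $h(-e_0)=1-2\tau_0>0$.

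Otherwise $f$ is steep and $\tau_0=0$. If two tests vanished at $y_0$, the analytic set $\{v:y(v)=y_0\}$ would be infinite and would contain an arc. Along it $\delta v\in E_0$, so $e$ stays fixed while $x$ moves. This contradicts strict convexity.

*Step 2: a second diameter.*

A diameter that is minimal at its point with parameter $t$ satisfies $N(R-t)\ge0$. This is the second-order condition for the minimum in Lemma 1.

Let $t>\tau_0$ be close to $\tau_0$, and suppose $v_0$ is the only minimal diameter at $z_t$. By compactness and local invertibility, every $v$ near $v_0$ is then minimal at its own point with parameter $t$. Each such $v$ has a focal value below $t$, on whose eigenspace $N$ must vanish. That value is $0$ by Lemma 6, which contradicts the density above.

So there is a minimal diameter $v_2\ne v_0$ through $z_t$. By Step 1, $v_2\to v_0$ as $t\downarrow\tau_0$. Write $v_2$ as a positive multiple of $v_0+\xi$, where $0\ne\xi\in\ker e_0$ and $\xi\to0$. Equation (6) for $v_2$ reads
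$$(2\partial_tg_t-\tilde\mu\,g_t)(\xi,\cdot)+T_t(\xi,\xi,\cdot)=0\ \text{ on }\ker e_0,\qquad\tilde\mu=\mu(t)+\frac{\partial_tg_t(\xi,\xi)}{f''(t)}.\tag{14}$$

*Step 3: if $\tau_0=0$, then $f''(0+)<\infty$.*

The Puiseux expansion gives $f''\sim ct^{-\beta}$ with $\beta\ne1$. Here $0\le\beta<2$, since $f''$ is bounded below and $f$ is bounded.

Suppose $\beta>0$. Then $t\mu(t)\to-\beta$. By Lemma 6, on each eigenspace $t\,\partial_t\log g_t$ tends to $0$ or $-\beta$ if $\beta<1$, and to $0$, $-1$ or $1-\beta$ if $\beta>1$. None of these limits equals $-\beta/2$. Therefore $(2\partial_tg_t-\mu g_t)(\xi,\cdot)$ has $g_t$-norm at least a constant times $|\xi|_t/t$.

Lemma 6 also gives $g_t(\xi,\xi)\le Cf''(t)|\xi|^2$. By (7), the remaining terms of (14) have norm $O(|\xi|\,|\xi|_t/t)$. This forces $\xi=0$ for small $t$, a contradiction.

In particular, (11) now holds for every focal value on $\mathcal M$.

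*Step 4: $\xi\in W$.*

We have $T_t(W,W,V)=0$. This is Lemma 8(b), except for $n\in E_1$, which can occur only when $\tau_0=0$. In that case apply (12) along the direction $w\in W$. It shows that $T_t(w,w,n)$ is bounded as $t\to1$, so the constant in (13) is again zero.

By (12) along directions in $V$, the tensor $T_t$ is bounded on $V\times\ker e_0\times\ker e_0$ as $t\downarrow\tau_0$. Also $\partial_tg_t=O(1+|\mu(t)|)$ on $\ker e_0$; when $\tau_0=0$ this follows from the Puiseux expansion. For each focal value $\tau\ne\tau_0$ at $v_0$ there is $c>0$ with
$$|2\ell(t,\tau)-\mu(t)|\ge c\,(1+|\mu(t)|)$$
for $t$ near $\tau_0$. If $|\mu|\to\infty$, this holds because $\ell(t,\tau)$ is bounded. Otherwise $\mu$ tends to $2\ell(\tau_0+,\tau_0)$, and Lemma 7(a) applies.

Let $\xi_V$ be the component of $\xi$ in $V$. Restricting (14) to $V$ gives $|\xi_V|\le C|\xi|\,|\xi_V|$. So $\xi_V=0$ when $t$ is close to $\tau_0$.

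*Step 5: a plane of diameters.*

Let $\Pi$ be the plane containing the two diameters and $H$ its direction space. Put $H^\perp=\ker e_0\cap\ker e_2$. At the crossing point, the forms $T(v_0,v_0,\cdot)$, $T(v_0,\xi,\cdot)$ and $T(v_2,v_2,\cdot)$ vanish on $H^\perp$. Hence $T(H,H,H^\perp)=0$ there.

Let $s$ be the parameter of the crossing point on $v_2$, and let $w_2$ span $H\cap\ker e_2$. We have just shown that $w_2$ is an eigenvector of $g_s^{-1}\partial_sg_s$. By Lemma 7(a) it is an eigenvector of $R$, say with eigenvalue $\tau_2$. Thus $H$ and $H^\perp$ remain $g$-orthogonal along both diameters.

Step 1 and $e_2(v_0)>0$ give $s>\tau_0$, and minimality gives $\tau_2\ge s$. Both $s$ and $\tau_2$ tend to $\tau_0$. We may therefore fix $t$ so that $0<\tau_2<1$ and $S(s)\ne0$.

Subtract a linear function from $F$ so that $\nabla F=0$ at the crossing point. For $z\in\Pi\cap U$, let $G(z)$ be the restriction of $\nabla F(z)$ to $H^\perp$. Then $G$ vanishes to second order along both diameters.

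Parametrize the closed analytic curve $\mathcal M\cap H$ by $\sigma$, starting at $v_2$ with velocity $w_2$. Let $Y(\sigma)\in H^\perp$ be the displacement of $y(\sigma)$ from $\Pi$. Let $A(\sigma)$ and $E(\sigma)$ be the restrictions of $a(\sigma)$ and $e(\sigma)$ to $H^\perp$. All three are $O(\sigma^2)$.

Suppose $Y\not\equiv0$. Let $j\ge2$ be the smaller of the order of $(Y,A,E)$ at $0$ and the order of $G$ along $v_2$. Let $r$ denote the parameter along $v_2$. The coefficient of $\sigma^j$ in (5) gives, on $H^\perp$,
$$\varphi(r)(r-\tau_2)^j=A_j+f'(r)E_j-g_rY_j,$$
where $\varphi(r)$ is the $j$th Taylor coefficient of $G$ in the direction $w_2$. Since $G$ vanishes to second order along $v_0$, the function $\varphi$ has a double zero at $s$.

Evaluate the right side on an eigenvector $n\in H^\perp$ of $R$ with eigenvalue $\tau$, and multiply by $r-\tau$. The result lies in $\operatorname{span}(1,r,f',rf')$, so it vanishes by Lemma 7(b). Hence $\varphi=0$. Then $(Y_j,A_j,E_j)$ solves (10) with $\delta v=0$, so it also vanishes. This contradicts the choice of $j$.

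Thus every diameter parallel to $\Pi$ lies in $\Pi$. Their focal value in the direction of $\Pi$ is $\tau_0$ at $v_0$ and $1-\tau_0$ at $-v_0$. Proposition 3 below shows that this is impossible. ∎

## Appendix E: Rigidity in the Plane

**Proposition 3.** *Let $K$ be strictly convex and $f$ not quadratic. Suppose that all diameters parallel to a plane $\Pi$ lie in $\Pi$, and that $N>0$ on them. Then their focal value $\tau$ in the direction of $\Pi$ is constant.*

*Proof.* We work in $\Pi$. Parametrize the diameters by $\theta$, write dots for $\theta$-derivatives, and normalize $\dot e(\dot v)=1$. Put $\Delta=t-\tau(\theta)$ and $m=m(t,\tau)$. Then
$$\ddot v=-v+I\dot v,\qquad\partial_\theta z_t=\Delta\dot v,\qquad g=f''e^2+m\,\dot e^2$$
for some function $I(\theta)$. Differentiating the metric gives
$$T(v,v,v)=f''',\quad T(v,v,\dot v)=0,\quad T(v,\dot v,\dot v)=m_t,\quad T(\dot v,\dot v,\dot v)=\frac{m_\tau\dot\tau-2Im}{\Delta}.$$
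When $0<\tau<1$, regularity at $\Delta=0$ forces $I=\mu(\tau)\dot\tau/4$.

Below, primes on $u$ denote $t$-derivatives. Define
$$u=\frac{f''(\tau)}{m},\qquad A=u-\Delta u',\qquad B=\frac{u-1+\Delta\mu(\tau)/2}{\Delta^2},\qquad b=\frac{AB}{u'},\qquad c=\frac{\Delta u''}{u'}.$$
By (6), if another diameter through $z_t$ has direction $v+\xi\dot v$, then
$$\xi^2-\rho\,\xi+c=0,\qquad\rho=\dot\tau\,b.\tag{15}$$
To check this, eliminate the proportionality factor in (6). One finds $\rho=f''\,T(\dot v,\dot v,\dot v)/(mm_t)$ and $c=(f'''-2f''m_t/m)/m_t$, and these equal the stated expressions.

Suppose $\tau$ is not constant. Since reversal sends $\tau$ to $1-\tau$, there is a $\theta_*$ with $\tau(\theta_*)=\frac12$. Choose $\theta$ nearby with $\dot\tau\ne0$. At $t=\tau(\theta)$ the map $(\theta,t)\mapsto z_t$ has a fold, so an open set of points lie on at least two diameters.

The diameters through $z$ are the zeros of $\theta\mapsto\partial_\theta e_\theta(z)$, and this function changes sign under reversal. So a generic $z$ lies on an odd number of diameters. On an open set of pairs $(\theta,t)$ with $\theta$ near $\theta_*$, both roots of (15) therefore belong to diameters.

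Differentiation along such a diameter is $\partial_t+(\xi/\Delta)\partial_\theta$. Because the diameter is straight,
$$(\Delta\partial_t+\xi\partial_\theta)\,\xi=-\xi(1+I\xi+\xi^2).$$
Apply this operator to (15) and reduce modulo (15). With $Y=\rho(I+\rho)+\rho_\theta$, the result is
$$\big[cY+2c(1-c)+\Delta c_t\big]-\xi\big[\rho Y+\rho(1-3c)-2cI+\Delta\rho_t-\dot\tau c_\tau\big]=0.$$
Both brackets vanish, since there are two distinct roots. Eliminating $Y$ from the second bracket and dividing by $\dot\tau$, we obtain
$$\ddot\tau\,b+\dot\tau^2\big(b_\tau+b^2+\tfrac14\mu(\tau)b\big)+2(1-c)+\Delta c_t/c=0,\tag{16}$$
$$\Delta b_t-b\,(1+c+\Delta c_t/c)-\tfrac12\mu(\tau)c-c_\tau=0.\tag{17}$$
By analytic continuation these identities hold at $\theta_*$.

There $\tau=\frac12$ and $\mu(\tau)=0$, and $u$ is a nonconstant power series in $X=\Delta^2$. Moreover
$$u_\tau=u(u-1)/\Delta,\qquad c_\tau=-u''/u'+\Delta\,(u_\tau'/u')'.$$
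If $u=1+\alpha X^k+\cdots$ with $\alpha\ne0$, the left side of (17) is $(2k+1)(k-1)/(k\Delta)+O(\Delta)$. Hence $k=1$. Write $u=1+\alpha(X+\beta X^2+\gamma X^3+\cdots)$. Modulo $X^3$,
$$\begin{aligned}
2\Delta b&=1-(\alpha+\beta)X+2(\beta^2-\gamma-\alpha\beta)X^2,\\
c&=1+4\beta X+(12\gamma-8\beta^2)X^2,\\
\Delta c_t/c&=8\beta X+(48\gamma-64\beta^2)X^2,\\
2\Delta\,u_\tau'/u'&=1+(3\alpha+\beta)X+(2\gamma+4\alpha\beta-2\beta^2)X^2.
\end{aligned}$$
Multiply (17) by $2\Delta$. The coefficient of $X$ is $-2\alpha-4\beta$, so $\alpha=-2\beta$. The coefficient of $X^2$ is then $80\beta^2-44\gamma$. Thus
$$\beta\ne0,\qquad\gamma=\tfrac{20}{11}\beta^2.\tag{18}$$

Next, $b_\tau/b=A_\tau/A+B_\tau/B-u_\tau'/u'$, where $A_\tau=u_\tau+u'-\Delta u_\tau'$ and $B_\tau=((u+2)B-3\alpha)/\Delta$. With $\alpha=-2\beta$, modulo $X^3$,
$$2\Delta A_\tau/A=-8\beta X-8\beta^2X^2,\qquad2\Delta B_\tau/B=2\beta X+(6\gamma-10\beta^2)X^2.$$
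It follows that
$$b_\tau+b^2=\tfrac12(\gamma-\beta^2)X+O(X^2),\qquad2(1-c)+\Delta c_t/c=24(\gamma-2\beta^2)X^2+O(X^3).$$
The term $\ddot\tau b$ in (16) is odd in $\Delta$. The even part of (16) therefore gives $\gamma=\beta^2$ if $\dot\tau\ne0$, and $\gamma=2\beta^2$ if $\dot\tau=0$. Both contradict (18). ∎

## Appendix F: State Spaces That Are Not Strictly Convex

The following proposition completes the proof of Theorem 2. We argue by induction on $d$, assuming Theorem 2 in lower dimensions.

**Proposition 4.** *If $K$ is not strictly convex, then case 1) of Theorem 2 holds.*

*Proof.* By Lemma 4, $f$ is steep, and in particular not quadratic. For a test $e$, write $K_i(e)=\{z\in K:e(z)=i\}$, $i=0,1$.

*Step 1: faces of interior diameters.*

Take the diameter used in (9), and move $y$ along a line in $\mathcal F$ to its last point $y_1$. The diameter $(x,y_1,e)$ is not interior. Otherwise, analytic continuation in $\mathcal M$ would keep $x$ and $e$ fixed and carry $y$ beyond $y_1$.

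So some test $\tilde e$ vanishes on $[x,y_1]$, and $\tilde e(y)>0$. Compare (9) with (3) for $\tilde e$, taking $w=y-y_1$ and $t\to1$. This gives $f''(\epsilon)=O(1/\epsilon)$. A steep function with a Puiseux expansion cannot satisfy this bound. By Lemma 8(a) and reversal, the multiplicities of the focal values $0$ and $1$ are locally constant.

The level sets of $x$ in $\mathcal M$ are therefore manifolds tangent to $E_1$. The test is constant along them, because $N=0$ on $E_1$. Conversely, moving $y$ within $K_0(e)$ fixes $x$. Hence, for every interior diameter, $y$ lies in the relative interior of $K_0(e)$, and this face has direction space $E_1$. The same holds for $x$, $K_1(e)$ and $E_0$.

For the maximal face $\mathcal F$, every $x\in K_1(e)$ gives an interior diameter, so $K_1(e)$ is a single point. Thus $E_0=0$ and $E_1\ne0$ on a nonempty open subset of $\mathcal M$.

*Step 2: retracts.*

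Take any interior diameter with $E_0=0$, and let $J=\operatorname{conv}(x,K_0(e))$. Its direction space is $H=\mathbb Rv\oplus E_1$. At a point $z$ of the relative interior $J^\circ$, let $V$ be the $g_z$-orthogonal complement of $H$. It is spanned by eigenvectors of $R$ with $0<\tau<1$.

Lemma 6 gives $T_z(v,H,V)=0$. Lemma 8(b), applied to the reversed diameter, gives $T_z(E_1,E_1,V)=0$. So $T_z(H,H,V)=0$ throughout $J^\circ$. Consequently the subspace $g_z(H)$ is constant on $J^\circ$, and so are $V$ and $\nabla F|_V$.

Let $\pi$ be the projection onto the affine hull of $J$ along $V$. Let $L_z=F(z)+\nabla F(z)(\cdot-z)$ be the tangent affine function at $z$. Then $L_z-L_z\circ\pi$ does not depend on $z\in J^\circ$.

By Step 1, the relative boundary of $J$ lies in $\partial K$. By (3) and steepness, $F$ has inward derivative $-\infty$ there. So the gradient of $F|_J$ takes every value, and $\sup_{z\in J^\circ}L_z(k)=\infty$ at each point $k\notin J$ of the affine hull. Since $L_z\le F$ on $K$, it follows that $\pi(K)=J$. Every channel of $J$ thus extends to $K$, and $F|_J$ satisfies Data Processing.

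*Step 3: pyramids.*

Suppose some such $J$ equals $K$. Then $K_0(e)$ is a retract of $K$, and by (4) the restriction of $F$ to it is a generator with the same profile $f$. The point $x$ and a diameter of $K_0(e)$ span a triangle. Each vertex of this triangle is perfectly distinguishable from the opposite side. Equality in (4) therefore shows that
$$f(p)+(1-p)f\big(q/(1-p)\big)$$
is symmetric in $p$ and $q$. This is the fundamental equation of information. Its continuous solutions with $f(0)=f(1)=0$ are the multiples of $t\log t+(1-t)\log(1-t)$; see [1].

By induction, $K_0(e)$ is a Jordan state space on which $F$ generates a multiple of relative entropy. Indeed, case 2) is excluded by the profile, and case 3) with this profile is relative entropy on a ball. By (4), the same holds for $K$, with one summand $\mathbb R$ added to the algebra.

From now on we assume that every such $J$ is a proper subset of $K$.

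*Step 4: frames.*

If $E_0=0$ and $E_1\ne0$, then $J$ is not strictly convex. By induction it is a Jordan state space of rank $r\ge3$, and $F|_J$ generates a multiple of relative entropy. The multiple is determined by $f$, and we scale it to $1$.

Each $z\in J^\circ$ has a spectral decomposition $z=\sum\lambda_ip_i$, with the $p_i$ extreme in $K$. Composing the primitive idempotents with $\pi$ gives tests with $\sum e_i=1$ and $e_i(p_j)=\delta_{ij}$. Put $o=\frac1r\sum p_i$. By Step 2, for every positive probability vector $\lambda$,
$$L_{\sum\lambda_ip_i}=a_*+\sum_i(\log\lambda_i)\,e_i,\qquad a_*=L_o+\log r.\tag{19}$$

For each $k$, the line through $p_k$ and $z$ carries an interior diameter with test $e_k$. Since $p_k$ is extreme, Step 1 gives $K_1(e_k)=\{p_k\}$. This diameter has its own Jordan retract $J_k=\operatorname{conv}(p_k,K_0(e_k))$.

By Step 1, such frames exist for all $z$ in a nonempty open set. By Sard's theorem, almost every $z$ is a regular value of $(v,t)\mapsto z_t$. Countably many local analytic inverses cover the regular points of this map. So on a set of positive measure in some ball $O$, the rank $r$ is constant and the $r$ diameters are given by fixed inverses defined on $O$. By analyticity, the functions $p_i(z)$ and $e_i(z)$ satisfy all the identities above, including (19), throughout $O$.

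*Step 5: $a_*$ is constant on $O$.*

Fix $z\in O$. For nearby $z'\in J_k$, the $k$th diameter has the same $p_k$ and $e_k$. The states $p_i(z')$ then lie in $J_k$. They are pure and perfectly distinguishable, and their hull meets $J_k^\circ$, so they form a Jordan frame of $J_k$. Thus $o(z')$ is the maximally mixed state of $J_k$. It suffices to show that the direction spaces of $J_1,\dots,J_r$ span $\mathbb R^d$, for then $o$ has zero derivative.

Each of these spaces contains the directions of the simplex spanned by the $p_i$. Consider its complement $V_*=\bigcap\ker e_i$. For $\zeta\in V_*$, write the derivatives of $p_i$, $e_i$ and $a_*$ in the direction $\zeta$ as $B_i\zeta$, $C_i\zeta$ and $A\zeta$. Since tests take values in $[0,1]$, we have $B_i\zeta\in V_*$, and $C_i\zeta$ vanishes on the simplex. Moreover $\sum e_i(z)B_i=\mathrm{Id}$ and $\sum C_i=0$.

Differentiating (19) gives, on $V_*$,
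$$g_{\sum\lambda_ip_i}\Big(\sum_j\lambda_jB_j\zeta,\ \cdot\Big)=\Big(A+\sum_i(\log\lambda_i)\,C_i\Big)\zeta.$$
The functions $\lambda_j$ and $\lambda_j\log\lambda_i$ are linearly independent. So the symmetry of $g$ shows that the forms $A(\cdot,B_j\cdot)$ and $C_i(\cdot,B_j\cdot)$ are symmetric. Identify forms with operators by means of $g_z$. Then all $B_j$ and $C_i$ are self-adjoint, and each $B_j$ commutes with each $C_i$.

For $i\ne j$ we have $C_iB_j\le0$. Indeed, $e_i(p_j)=0$ in each frame, while a test from one frame is nonnegative on the states of another. Thus $(e_i'-e_i)(p_j'-p_j)\le0$ for neighboring frames.

By Lemma 6 for the $k$th diameter, $\ker B_k=\ker C_k$, and this kernel consists of the vectors of $V_*$ parallel to $J_k$. Let
$$V'=\Big(\sum_k\ker B_k\Big)^\perp=\bigcap_k\operatorname{ran}B_k=\bigcap_k\operatorname{ran}C_k.$$
By commutation, all the $B_j$ and $C_i$ preserve $V'$, and they are invertible on it. On $V'$ we therefore have $\operatorname{sgn}C_i=-\operatorname{sgn}B_j$ for $i\ne j$. Since $r\ge3$, all the $C_i$ have the same sign operator. This is compatible with $\sum C_i=0$ only if $V'=0$, as required.

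*Step 6: the Jordan product.*

Subtract $a_*$ from $F$. On the space $\mathcal A$ of affine functions on $K$, define
$$Z(b)=\exp\max_K(b-F).$$
By steepness, the maximum is attained at a unique point $z(b)\in U$, and every point of $U$ arises in this way. Since $g>0$, the function $Z$ is analytic on $\mathcal A$ with positive definite Hessian. Its differential is $dZ(b)=Z(b)\,z(b)$, where states act on $\mathcal A$ by evaluation.

For the frame of any $z\in O$, equation (19) gives
$$Z\Big(\sum b_ie_i\Big)=\sum\exp(b_i),\qquad dZ\Big(\sum b_ie_i\Big)=\sum\exp(b_i)\,p_i.\tag{20}$$
The functions $L_z+\text{const}$ with $z\in O$ form an open subset $\mathcal B$ of $\mathcal A$. Each of them lies in the span of its frame.

Define an inner product and a commutative product on $\mathcal A$ by
$$\langle b,b'\rangle=Z''(0)(b,b'),\qquad\langle b\circ b',b''\rangle=Z'''(0)(b,b',b'').$$
By (20), $\langle e_i,\cdot\rangle=p_i$ and $e_i\circ e_j=\delta_{ij}e_i$. So each $b\in\mathcal B$ lies in an associative subalgebra with unit $1$. Power associativity and $1\circ b=b$ are polynomial identities, so they hold on all of $\mathcal A$. The algebra is formally real, because $\langle b\circ b,1\rangle=\langle b,b\rangle$. A finite-dimensional, commutative, power-associative, formally real algebra is a Euclidean Jordan algebra [7].

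Every element of the open set $\mathcal B$ lies in the span of $r$ orthogonal idempotents. So the rank of $\mathcal A$ is $r$, and the $e_i$ are primitive. Since $\langle1,e_i\rangle=1$, the functional $\langle1,\cdot\rangle$ is the trace. By (20), $Z(b)=\operatorname{tr}\exp b$ on $\mathcal B$, and hence everywhere by analyticity.

Therefore $z(b)=\exp b/\operatorname{tr}\exp b$, and $K$ is the state space of $\mathcal A$. Finally, $F$ is the convex conjugate of $\log\operatorname{tr}\exp$, which is $\operatorname{tr}\rho\log\rho$. ∎

## References

[1] J. Jiao, T. A. Courtade, A. No, K. Venkat, and T. Weissman, "Information measures: the curious case of the binary alphabet," *IEEE Trans. Inf. Theory*, vol. 60, no. 12, pp. 7616–7626, 2014.

[2] P. Harremoës, "Divergence and sufficiency for convex optimization," *Entropy*, vol. 19, no. 5, 2017.

[3] P. Harremoës, "Entropy on spin factors," arXiv:1707.03222.

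[4] P. Harremoës, "From thermodynamic sufficiency to information causality," arXiv:2002.02895.

[5] E. M. Alfsen and F. W. Shultz, *Geometry of State Spaces of Operator Algebras*. Birkhäuser, 2003.

[6] H. Barnum and J. Hilgert, "Strongly symmetric spectral convex bodies are Jordan algebra state spaces," arXiv:1904.03753.

[7] P. Jordan, J. von Neumann, and E. Wigner, "On an algebraic generalization of the quantum mechanical formalism," *Ann. of Math.*, vol. 35, pp. 29–64, 1934.

[8] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*. Oxford University Press, 1994.

[9] A. Müller-Hermes and D. Reeb, "Monotonicity of the quantum relative entropy under positive maps," *Ann. Henri Poincaré*, vol. 18, pp. 1777–1788, 2017.

[10] H. Hanche-Olsen and E. Størmer, *Jordan Operator Algebras*. Pitman, 1984.

[11] T. Kato, *Perturbation Theory for Linear Operators*, Ch. II, §6. Springer, 1966.
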